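\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Finite groups acting on mod $p$ homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we determine all finite groups which act, preserving the orientation, on a 3-manifold with the mod $p$ homology of $S^3$. The main case is $p=2$, where the manifolds include the 2-fold branched covers of knots. In this case the answer consists of two conditions on the centralizers of involutions and of two families of forbidden subgroups. No classification theorem for finite simple groups is used.
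\end{abstract}

\maketitle

\section{Introduction}

This paper is about the symmetries of \textit{$\Z_p$-homology 3-spheres}, that is of closed 3-manifolds having the homology of $S^3$ with coefficients in $\Z_p=\Z/p\Z$, for a prime $p$. Throughout, 3-manifolds are oriented, and actions are smooth, faithful and orientation-preserving.

In dimension two the corresponding hypothesis leaves only $S^2$ and the finite subgroups of $\mathrm{SO}(3)$. In dimension three there are two well understood extremes. By geometrization, the finite groups acting on $S^3$ are the finite subgroups of $\mathrm{SO}(4)$. On the other hand, every finite group acts on some rational homology 3-sphere \cite{CL,BFMPZ}. Among the intermediate classes, $\Z_2$-homology 3-spheres have received particular attention. They contain the 2-fold branched covers of knots, which are the hyperelliptic 3-manifolds whose hyperelliptic involution has connected fixed-point set.

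Mecchia and Zimmermann found strong restrictions on the groups acting on $\Z_2$-homology 3-spheres \cite{MZ04}. In particular, a non-abelian simple group of this kind is $\mathrm{PSL}(2,q)$ with $q$ odd \cite{MZ06}. For integer homology spheres see \cite{Z04}. The best known obstructions for free actions are those of Milnor \cite{Mil} and Lee \cite{Lee}. Free actions with prescribed homology have been studied by surgery theory \cite{Par,Dav} and by probabilistic methods \cite{SW}. The classification of all finite groups acting on $\Z_2$-homology 3-spheres is pointed out as an open problem in \cite{Mec}. Our purpose is to solve it.

If $A$ is abelian, $\Dih(A)$ denotes the group $A\rtimes\Z_2$ in which $\Z_2$ acts by inversion. A \textit{four-group} is a group isomorphic to $\Z_2\times\Z_2$; we count it among the dihedral groups. Given a central subgroup $Z$ of order at most two, we call an involution \textit{axial} if it is not in $Z$, and a four-group \textit{axial} if its three involutions are axial.

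\begin{Theorem}\label{th:two}
A finite group $G$ acts on a $\Z_2$-homology 3-sphere if and only if it has a central subgroup $Z$ of order at most two for which the following conditions hold.
\begin{enumerate}
\item[(A)] For each axial involution $t$, the centralizer $C_G(t)$ is $A_t$ or $\Dih(A_t)$, where $A_t$ is an abelian group of rank at most two whose involutions are exactly those of $\langle t\rangle\times Z$.

\item[(B)] One can assign to each axial involution $t$ a cyclic group $R_t$, with $t\in R_t\leq A_t$, with $A_t/R_t$ cyclic and with $R_{gtg^{-1}}=gR_tg^{-1}$ for all $g\in G$, so that for each axial four-group $\{1,t_1,t_2,t_3\}$ either
\begin{itemize}
\item at least two of the groups $R_{t_i}$ have order two, or
\item the groups $R_{t_i}$ have order four and generate a symmetric group $\mathbb S_4$, and $|R_s|=2$ for each transposition $s$ of this group.
\end{itemize}

\item[(C)] $G$ has no subgroup $\Z_q\rtimes P$ where $q$ is an odd prime, $P$ is one of the generalized quaternion or semidihedral groups
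\begin{gather*}
\langle x,y\mid x^{4m}=1,\ y^2=x^{2m},\ yxy^{-1}=x^{-1}\rangle,\\
\langle x,y\mid x^{4m}=y^2=1,\ yxy^{-1}=x^{2m-1}\rangle
\end{gather*}
with $m\geq2$ a power of two, $x$ inverts $\Z_q$ and $y$ centralizes $\Z_q$.
\end{enumerate}
\end{Theorem}

In an action, $Z$ acts freely, each axial involution $t$ fixes a circle, and $R_t$ is the group of rotations about this circle. The conditions become simpler in two cases.

\begin{Corollary}\label{cor:free}
A finite group acts freely on a $\Z_2$-homology 3-sphere if and only if it has at most one involution and satisfies {\rm(C)}.
\end{Corollary}

\begin{Corollary}\label{cor:nocentre}
A group $G$ of even order without central involutions acts on a $\Z_2$-homology 3-sphere if and only if one of the following holds:
\begin{enumerate}
\item the Sylow 2-subgroups are cyclic, and the centralizer of an involution is abelian of rank at most two;
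\item the Sylow 2-subgroups are dihedral, each involution $t$ has centralizer $\Dih(A_t)$ with $A_t\ni t$ abelian of rank at most two, and $A_t$ is cyclic for at least one of any two distinct commuting involutions.
\end{enumerate}
\end{Corollary}

We give some examples, with $q$ an odd prime power. The group $\Z_q^3\rtimes\Z_2^2$, where $\Z_2^2$ acts by even sign changes, acts on a $\Z_2$-homology 3-sphere. The group $\Dih(\Z_q^2)\times\Dih(\Z_q^2)$ does not, and only (B) fails for it. The group $\Z_3\rtimes P$ of order 48 in (C), with $P$ semidihedral, satisfies (A) and (B) but does not act either. Moreover $\mathrm{SL}(2,q)$ acts freely and $\mathrm{PGL}(2,q)$ acts; the latter fact contains the statement on $\mathrm{PSL}(2,p)$ conjectured in \cite{Z14}.

Conditions (A) and (B) come from Smith theory, as in \cite{MZ04}, once one knows that an involution without fixed points is central. We obtain this fact, and condition (C), from a parity formula (Proposition~\ref{prop:parity}). It is a version for non-free actions of the semicharacteristic argument by which Lee \cite{Lee} reproved Milnor's theorem and excluded free actions of the first family in (C).

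Most of the paper is devoted to the construction of actions. We first build a manifold on which the involutions have the right fixed-point sets, and then kill its homology by equivariant Dehn surgery. With rational coefficients such surgeries were used in \cite{CL,BP}. Modulo $p$ there are parity obstructions, of the kind which appears for free actions in \cite{Dav,SW}. We reduce them to 2-hyperelementary subgroups, following the idea of Dress induction \cite{Dre}, and show that they vanish under (A)--(C). The special role of involutions in this step has precedents in equivariant surgery \cite{Mor} and in the work of Gow and Willems on forms on projective modules \cite{GW}.

The surgery argument works for every prime, and in Theorem~\ref{th:odd} we determine the groups acting on $\Z_p$-homology 3-spheres for $p$ odd. We do not settle the case of integer homology spheres, where already for free actions there are number-theoretic obstructions \cite{Mad}.

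In what follows $G$ is a finite group and $k$ is an algebraic closure of $\Z_p$, with $p=2$ unless another prime is allowed explicitly. The \textit{singular set} of an action is the set of points with non-trivial stabilizer.

\subsection*{Organization of the paper}
Section~\ref{sect:necessity} shows that (A)--(C) are necessary. Section~\ref{sect:2-groups} treats the 2-subgroups of a group satisfying these conditions. Section~\ref{sect:axes} constructs actions with the right fixed-point sets. Section~\ref{sect:surgery} contains the surgery argument and completes the proof of Theorem~\ref{th:two}. Odd primes are the subject of Section~\ref{sect:odd}.

\section{Centralizers of involutions and a parity formula}\label{sect:necessity}

We begin with some standard facts.

\begin{remark}\label{rem:smith}
Let $G$ act on a closed connected 3-manifold $M$. Point stabilizers are subgroups of $\mathrm{SO}(3)$. The stabilizer of a smooth circle $K$ is $A$ or $\Dih(A)$, where $A$ consists of the elements preserving the orientation of $K$ and is abelian of rank at most two (see \cite[Remark 1]{Mec}). The pointwise stabilizer $R$ of $K$ and the quotient $A/R$ are cyclic.

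Suppose that $M$ is a $\Z_p$-homology sphere, for any prime $p$. By Smith theory an element of order $p$ either acts freely or fixes exactly one circle, its \textit{axis}. Borel's formula \cite[Chapter XIII]{Bor} leaves two possibilities for a subgroup $\Z_p\times\Z_p$. Either it has no fixed point and exactly two of its subgroups of order $p$ have an axis, or $p=2$, it fixes two points and its three involutions have axes.
\end{remark}

\begin{remark}\label{rem:cube}
Let $P$ be a cyclic or generalized quaternion 2-group and let $w\colon P\to\Z_2$ be onto. Then $w^3\neq0$ in $H^3(P;\Z_2)$ if and only if $|P|=2$ or $\ker w$ is not cyclic \cite[IV.2]{AM}. If $P$ acts freely on a $\Z_2$-homology 3-sphere $M$, the Gysin sequence shows that $H^3(P;\Z_2)\to H^3(M/P;\Z_2)$ is injective.
\end{remark}

In the next two proofs we use equivariant triangulations. The quotient of a 3-manifold by a finite group is again an oriented 3-manifold. If $C$ is cyclic of odd order and $\chi\colon C\to k^\times$ is a character, the subscript $\chi$ denotes the $\chi$-eigenspace of a $kC$-module. We write $e$ for the Euler characteristic.

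\begin{Lemma}\label{lem:dihedral}
Let $D=C\rtimes\langle u\rangle$ be a dihedral group, with $|C|>1$ odd, acting on a closed connected 3-manifold $N$ so that $u$ has no fixed point. Let $w$ be the class of the double cover $N/C\to N/D$, and let $\chi$ be a faithful character of $C$. Then
$$\dim H_1(N;k)_\chi\equiv w^3[N/D]\pmod 2.$$
\end{Lemma}

\begin{proof}
The singular set of $C$ projects to a link $L$ in $N/D$. The class $w$ vanishes on each component of $L$. Otherwise an involution of $D$ would preserve a circle fixed by some $c\neq 1$ in $C$; since it inverts $c$, it would reverse the circle and have a fixed point.

Choose a closed surface $\Sigma\subset N/D$ dual to $w$ and transverse to $L$. Then $|\Sigma\cap L|$ is even. Since $N/D$ is orientable, $w$ restricts to $w_1(\Sigma)$, so $e(\Sigma)\equiv w^3[N/D]$. The preimage $\widetilde\Sigma$ of $\Sigma$ cuts $N$ into two $C$-invariant submanifolds $N_+$ and $N_-=uN_+$.

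We use coefficients in $k$. Poincar\'e duality and $u$ identify the space $H_i(N,N_+)_\chi=H_i(N_-,\widetilde\Sigma)_\chi$ with the dual of $H_{3-i}(N_+)_\chi$. In this way the boundary map $H_2(N,N_+)_\chi\to H_1(N_+)_\chi$ becomes the bilinear form $(a,b)\mapsto\partial a\cdot u\partial b$, where the intersection is taken in $\widetilde\Sigma$. For a generic closed curve $\gamma$ in $\widetilde\Sigma$, the involution $u$ permutes $\gamma\cap u\gamma$ freely. So this symmetric form is alternating, and has even rank. As $H_0(N)_\chi=0$, the exact sequence of $(N,N_+)$ gives
$$\dim H_1(N)_\chi\equiv\sum_i(-1)^i\dim H_i(N_+)_\chi \pmod 2.$$
Only the free $C$-orbits of cells contribute to the right-hand side. It is therefore $e(N_+/C)$ minus the number of singular arcs in $N_+/C$, that is $e(\Sigma)-|\Sigma\cap L|$.
\end{proof}

\begin{Proposition}\label{prop:parity}
Let $C\rtimes P$ act on a closed connected 3-manifold $M$, where $C$ is cyclic of odd order and $P$ is a 2-group. Let $\chi\neq1$ be a character of $C$ whose $P$-orbit is $\{\chi,\chi^{-1}\}$, and let $P_\chi$ be its stabilizer. Suppose that
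\begin{enumerate}
\item no element of $P\setminus P_\chi$ and no four-group in $P_\chi$ has a fixed point;
\item the fixed-point set of each involution of $P_\chi$ is empty or connected.
\end{enumerate}
If $w$ is the class of the double cover $M/P_\chi\to M/P$, the space of coinvariants satisfies
$$\dim\,(H_1(M;k)_\chi)_{P_\chi}\equiv w^3[M/P]\pmod 2.$$
\end{Proposition}

\begin{proof}
By Sylow's theorem, the fixed-point set in $M/\ker\chi$ of a subgroup of $P$ is the image of its fixed-point set in $M$. Hence passing to $M/\ker\chi$ preserves the hypotheses. It also preserves both sides of the formula, because $\ker\chi$ has odd order. So we may assume that $\chi$ is faithful. Then $P_\chi$ centralizes $C$.

The singular set $K$ of $P_\chi$ is a disjoint union of circles, each invariant under $C$. Thus $H_*(K;k)_\chi=H_*(K/P_\chi;k)_\chi=0$. The complex $C_*(M,K;k)_\chi$ consists of projective $kP_\chi$-modules and has $H_0=0$, so its first homology commutes with taking coinvariants. For $N=M/P_\chi$ we obtain
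$$H_1(N;k)_\chi\cong(H_1(M;k)_\chi)_{P_\chi}.$$
Now apply Lemma~\ref{lem:dihedral} to the action of $D=CP/P_\chi$ on $N$, and note that $M/P\to N/D$ has odd degree.
\end{proof}

\begin{Proposition}\label{prop:necessity}
If $G$ acts on a $\Z_2$-homology 3-sphere $M$, at most one involution of $G$ acts freely. Conditions {\rm(A)--(C)} hold with $Z$ generated by this involution, or with $Z=1$ if there is none.
\end{Proposition}

\begin{proof}
Suppose that two distinct involutions $z,z'$ act freely. If $zz'$ has even order, the dihedral group $\langle z,z'\rangle$ contains two distinct commuting involutions, each conjugate to $z$ or $z'$. This contradicts Remark~\ref{rem:smith}. If $zz'$ has odd order, apply Proposition~\ref{prop:parity} with $C=\langle zz'\rangle$ and $P=\langle z\rangle$. The left-hand side is zero and the right-hand side is not, by Remark~\ref{rem:cube}. This proves the first assertion, and shows that $Z$ is central.

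Let $t$ be axial. The stabilizer of its axis is $C_G(t)$; let $A_t$ and $R_t$ be the subgroups described in Remark~\ref{rem:smith}. Since $Z$ acts freely, $Z\leq A_t$. An involution $s\neq t$ of $A_t$ acts freely on the axis. So $\langle s,t\rangle$ has no fixed point and contains a free involution. This gives (A).

An axial four-group $E$ fixes a point. The stabilizer $\Gamma$ of this point is dihedral, $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$. For each involution $t\in\Gamma$, the group $R_t$ consists of the elements of $\Gamma\leq\mathrm{SO}(3)$ which rotate about the axis of $t$. The second alternative of (B) holds if $\Gamma\cong\mathbb S_4$ and $E$ is normal in $\Gamma$. The first one holds in all other cases.

Finally let $\Z_q\rtimes P$ be a subgroup as in (C), and let $\chi$ be a faithful character of $\Z_q$. By (A) the central involution of $P$ acts freely. If $P$ is quaternion, it acts freely and $w^3[M/P]\neq0$ by Remark~\ref{rem:cube}.

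If $P$ is semidihedral, its central involution is a power of each element of $P\setminus P_\chi$ and lies in each four-group. The dihedral group $P_\chi$ is generated by elements with fixed points, so $\pi_1(M)\to\pi_1(M/P_\chi)$ is onto. Hence $M/P_\chi$ is a $\Z_2$-homology sphere on which $P/P_\chi$ acts freely, and again $w^3[M/P]\neq0$. In both cases Proposition~\ref{prop:parity} applies and contradicts $H_1(M;k)=0$.
\end{proof}

\section{Finite 2-groups containing axial involutions}\label{sect:2-groups}

In this section we assume (A)--(C), and we fix $Z$ and the groups $R_t$. If $Z\neq1$ we write $Z=\langle z\rangle$. The group $A_t$ is generated by $t$, by $Z$ and by the elements of $C_G(t)$ of order greater than two. So it is uniquely determined, and $A_{zt}=A_t$. The axial four-groups containing $t$ are the groups $\langle t,s\rangle$ with $s\in C_G(t)\setminus A_t$.

\begin{Lemma}\label{lem:linear}
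Suppose that $Z\neq1$. Let $P$ be a 2-subgroup containing $z$ which is not cyclic, generalized quaternion or semidihedral.
\begin{enumerate}
\item Either $P$ is dihedral of order at least 16, or $P$ has a normal four-group $\langle z,t\rangle$.
\item $P$ embeds in $\mathrm{SO}(4)$ so that $z=-1$ and, for each axial $s\in P$, the pointwise stabilizer of the axis of $s$ in $S^3$ is $R_s\cap P$.
\item If generators of the groups $R_s\cap P$ are given up to inversion, in a $P$-invariant way, we can arrange that they rotate through the angles $\pm2\pi/|R_s\cap P|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Unless $P$ is dihedral of order at least 16, it has a normal four-group \cite[Theorem 5.4.10]{Gor}. If this four-group does not contain $z$, it contains a central involution $t\neq z$ of $P$. This proves (1).

If $s$ is not a square in $P$, the only cyclic subgroup of $P$ containing $s$ is $\langle s\rangle$. For such $s$ the requirements in (2) and (3) are automatic. So in the dihedral case we can let $P\leq\mathrm O(2)$ act diagonally on $\mathbb R^2\oplus\mathbb R^2$.

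Now let $\langle z,t\rangle$ be normal. The subgroup $A=A_t\cap P$ is normal of index at most four. We claim that $P/A$ is elementary abelian. Otherwise there is $u\in P$ with $utu^{-1}=zt$ and $s=u^2\in C_P(t)\setminus A$. Then $s$ is an axial involution, $u\in A_s$ and $t\in C_G(s)\setminus A_s$. So $t$ inverts $u$, which gives $s=z$, a contradiction. Hence no axial involution other than $t$ and $zt$ is a square in $P$.

Choose complex characters $\psi$ and $\psi'$ of $A$ with kernels $R_t\cap P$ and $R_{zt}\cap P$. They extend to real two-dimensional representations $V$ and $V'$ of $C_P(t)$, in which the elements outside $A$ are reflections. If $C_P(t)=P$ we take $V\oplus V'$. Otherwise we take the representation of $P$ induced from $V$; it has determinant one because $A$ is normal and contains all squares. In both cases (2) holds, and we obtain (3) by replacing $\psi$ and $\psi'$ with suitable odd powers.
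\end{proof}

\begin{definition}
An action of $G$ on a closed connected 3-manifold \textit{has the prescribed axes} if $Z$ acts freely and, for each axial involution $t$, the fixed-point set of $t$ is a single circle, its pointwise stabilizer is $R_t$, and the elements of $C_G(t)$ preserving its orientation are those of $A_t$.
\end{definition}

The next lemma is the only place where we use (C) in constructing actions.

\begin{Lemma}\label{lem:even}
Let $G$ act on $M$ with the prescribed axes. Let $C\rtimes P\leq G$, with $C$ cyclic of odd order and $P$ a 2-group, and let $\chi\neq1$ be a character of $C$ with $P$-orbit $\{\chi,\chi^{-1}\}$. If all involutions of $P$ lie in $P_\chi$, then $(H_1(M;k)_\chi)_{P_\chi}$ has even dimension.
\end{Lemma}

\begin{proof}
Let $t\in P$ be axial. We have $C=C_C(t)\times[C,t]$, and $\chi$ is trivial on $[C,t]$. So $\chi$ is non-trivial on $C_C(t)$, which is contained in $A_t$. An element of $C_P(t)\setminus A_t$ would thus be an involution inverting $\chi$, while the elements of $P\cap A_t$ fix $\chi$. Therefore
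\begin{equation}\label{eq:centralizer}
C_P(t)\leq A_t\cap P_\chi\quad\text{for every axial } t\in P.
\end{equation}
It follows that $P$ contains no axial four-group and that all its elements with fixed points lie in $P_\chi$. By Proposition~\ref{prop:parity} it suffices to prove $w^3[M/P]=0$. It also follows from (\ref{eq:centralizer}) that a central involution of $P$ is not axial, so $Z\neq1$ and $z\in P$.

Let $q$ be a prime dividing the order of $\chi$. The subgroup of order $q$ of $C$ is centralized by $P_\chi$ and inverted by $P\setminus P_\chi$. Since $P_\chi$ contains all the involutions, $P$ is not dihedral, and by (C) it is not semidihedral. If $P$ is cyclic or generalized quaternion, it acts freely, and $P_\chi$ is non-trivial and, by (C), cyclic. Then $w^3=0$ by Remark~\ref{rem:cube}.

In the remaining case $P$ has a normal subgroup $\langle z,t\rangle$. By (\ref{eq:centralizer}) we have $P_\chi=C_P(t)=A_t\cap P$, so the only axial involutions of $P$ are $t$ and $zt$. Choose $u\in P\setminus P_\chi$ and put $R=R_t\cap P$. The subgroup $P_0=R\times R^u$ is generated by the elements of $P$ with fixed points. This is true both on $M$ and on the sphere $S^3$ of Lemma~\ref{lem:linear}. So $P/P_0$ acts freely on $M/P_0$ and on the simply connected 3-manifold $S^3/P_0$. In particular it is cyclic or generalized quaternion.

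The group $P_\chi/P_0$ is cyclic, being a quotient of $P_\chi/R$. If it were trivial, then $u^2=rr^u$ for some $r\in R$, because $u^2$ commutes with $u$. Then $ur^{-1}$ would be an involution outside $P_\chi$. So it is non-trivial, and Remark~\ref{rem:cube} applied to $P/P_0$ gives $w^3=0$.
\end{proof}

\section{Actions with prescribed axes}\label{sect:axes}

\subsection{Poles and handles}

In this subsection $G$ is arbitrary. Let $N$ be a compact 3-manifold, possibly disconnected, with a $G$-action such that the stabilizer of each component acts faithfully on it. A \textit{pole} is a point $x\in\partial N$ with non-trivial stabilizer. This stabilizer is cyclic, and we denote by $g_x$ its generator which rotates $\partial N$ through the smallest positive angle.

Suppose that the poles $x$ and $y$ are in different orbits and $g_y=g_x^{-1}$. We can then \textit{join} $x$ to $y$: we attach a $G$-orbit of 1-handles, the core of one of which runs from $x$ to $y$ and is fixed by $g_x$. This removes the two orbits of poles.

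If there are no poles, the covering $\partial N\to\partial N/G$ defines a class $\beta_G(N)\in H_2(G;\Z)$. For commuting elements $a,b$ let $a\wedge b$ be the class of a torus with monodromies $a$ and $b$. The map $b\mapsto a\wedge b$ is a homomorphism on $C_G(a)$. We use two properties of $\beta_G$.
\begin{enumerate}
\item[(i)] If $c\in C_G(g_x)$, joining $x$ to $cy$ instead of $y$ changes $\beta_G$ by $\pm g_x\wedge c$. Indeed, the covering is cut along a curve with monodromy $g_x$ and reglued by $c$.
\item[(ii)] The transfer of $\beta_G(N)$ to a subgroup $H$ is $\beta_H(N)$. It equals $\beta_H$ of a regular neighbourhood of the singular set of $H$, since $H$ acts freely on the complement. Its image in $H_2(G;\Z)$ is $\beta_G(G\times_HN)=|G:H|\,\beta_G(N)$.
\end{enumerate}

\begin{Lemma}\label{lem:closing}
Let $p$ be any prime. If $N$ has no poles and the $p$-primary part of $\beta_G(N)$ is zero, then there is a closed connected $G$-manifold which agrees with $N$ near the set of points with stabilizer of order divisible by $p$.
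\end{Lemma}

\begin{proof}
Let $Q$ be a Sylow $q$-subgroup, with $q\neq p$. By (ii), adding a suitable number of copies of $G\times_QN$ kills the $q$-primary part of the class and leaves the other parts unchanged. The new stabilizers are $q$-groups. So we may assume that $\beta_G(N)=0$. The oriented bordism group $\Omega_2(BG)$ is $H_2(G;\Z)$, hence $\partial N$ bounds a free $G$-manifold, which we glue to $N$. Equivariant connected sums at free orbits make the result connected.
\end{proof}

\subsection{Construction of the axes}

\begin{Proposition}\label{prop:axes}
If $G$ satisfies {\rm(A)--(C)} and contains an axial involution, it has an action with the prescribed axes.
\end{Proposition}

\begin{proof}
Choose generators $r_t$ of the groups $R_t$, invariantly under conjugation up to inversion. Call $t$ \textit{thin} if $|R_t|=2$ and \textit{thick} otherwise.

\textit{Step 1: vertex groups.} By (B) an axial four-group $E$ has zero, one or three thick involutions. We define \textit{vertex groups} of three types:
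\begin{itemize}
\item the groups $\mathbb S_4$ of (B), associated with the $E$ having three thick involutions;
\item the dihedral groups $R_tE$, with $t\in E$ thick, which contain no four-group with three thick involutions;
\item for $E$ without thick involutions, the group generated by $E$ and the elements of odd order of $N_G(E)$.
\end{itemize}

We claim that each vertex group $\Gamma$ has index at most two in its normalizer, and that the groups of the third type are $E$ or $\mathbb A_4$. By (A), $C_G(E)=E\times Z$, so $|N_G(E)|$ divides 48. This settles the first type. For $t\in E$ the group $C_G(t)/R_t$ is $\Dih(A_t/R_t)$ with $A_t/R_t$ cyclic, and in it a reflection has centralizer of order at most four. Hence $R_tE$ has index at most two in its normalizer in $C_G(t)$. This settles the second type. For the third type it shows that the Sylow 2-subgroups of $N_G(E)$ have order at most eight. So $|N_G(E)/E|$ divides six, and the claim follows.

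Each axial four-group $E$ lies in exactly one vertex group. This is clear if $E$ has zero or three thick involutions. If $t$ is its only thick involution, a vertex group containing $E$ contains $R_tE$. Either $R_tE$ is of the second type, or it has order eight and its other four-group determines a unique group of the first type.

We embed each vertex group $\Gamma$ in $\mathrm{SO}(3)$ so that, for every involution $t\in\Gamma$, the rotations about the axis of $t$ form the group $R_t$ and $r_t$ has angle $\pm2\pi/|R_t|$. This is possible by (B). For each conjugacy class of vertex groups we take $2/|N_G(\Gamma):\Gamma|$ copies of $G\times_\Gamma B^3$. Then every vertex group is the stabilizer of exactly two balls.

\textit{Step 2: the axes.} We consider one axial involution $t$ from each conjugacy class, and put $m=|A_t/R_t|$.

Suppose that $C_G(t)\neq A_t$. The map $\Gamma\mapsto C_\Gamma(t)/R_t$ matches the vertex groups containing $t$ with the $m$ reflections of $C_G(t)/R_t$. So $t$ fixes $2m$ balls and $4m$ poles. The group $C_G(t)/R_t$ permutes these poles freely, in two orbits. If $m$ is even, the orbits correspond to the two conjugacy classes of reflections. If $m$ is odd, every reflection occurs for both orbits.

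We can therefore choose poles $x,y$ in different orbits, lying on balls fixed by elements $s_1,s_2\in C_G(t)\setminus A_t$ respectively, such that $s_1s_2$ generates $A_t/R_t$. After replacing $y$ with the opposite pole if necessary, we join $x$ to $y$. The fixed-point set of $t$ becomes a closed 1-manifold. It is connected because $s_1$ and $s_2$ generate $C_G(t)/R_t$.

If $C_G(t)=A_t$, then $t$ lies in no vertex group. We add $G\times_{R_t}B^3$, with $r_t$ rotating through $2\pi/|R_t|$. Let $x,x'$ be the poles of $B^3$. We join $x$ to $y=ax'$, where $a$ generates $A_t/R_t$. Again $t$ fixes a single circle.

\textit{Step 3: the remaining poles.} These have stabilizers of order three. On a ball with group $\mathbb A_4$ they form two orbits, and we join two opposite poles.

On a ball with group $\mathbb S_4$ they form one orbit. For each $G$-orbit of such balls choose $\mathbb S_3\leq\mathbb S_4$ and add $G\times_{\mathbb S_3}B^3$. This has one orbit of poles of order three, which we join to the given one. It also has two orbits of poles of order two, represented by the ends $x',y'$ of the axis of a transposition $s$. The involution $s$ is thin, and after conjugating we may assume that it is the representative used in Step 2. We replace the handle from $x$ to $y$ on the axis of $s$ by handles from $x$ to $x'$ and from $y'$ to $y$. This only subdivides the axis.

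We now have a manifold $N$ without poles, on which $Z$ acts freely and all the axes are as prescribed. By Lemma~\ref{lem:closing} it remains to kill the 2-primary part of $\beta_G(N)$.

\textit{Step 4: changing the class.} Let $T_t$ be the Sylow 2-subgroup of $A_t$. In Step 2 we may replace $y$ by $cy$, for any $c$ in the following group:
\begin{itemize}
\item the group of squares in $T_t$, if $C_G(t)=A_t$;
\item $T_t$, if $C_G(t)\neq A_t$ and $t$ is thick;
\item $T_t\langle s_2\rangle$, if $C_G(t)\neq A_t$ and $t$ is thin.
\end{itemize}
Indeed, $a$ or $s_1s_2$ is only multiplied by the square of an element of $T_t$, so it still generates $A_t/R_t$. By (i) we can change $\beta_G(N)$ by any element of the 2-group $I\leq H_2(G;\Z)$ generated by the corresponding classes $r_t\wedge c$.

Since $A_t/R_t$ is cyclic, the image of $H_2(T_t)=\bigwedge^2T_t$ in $H_2(G;\Z)$ consists of the classes $r_t\wedge c$ with $c\in T_t$. So $I$ contains the image of $2H_2(T_t)$ for every $t$, and the image of $H_2(T_t)$ when $C_G(t)\neq A_t$.

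Moreover $I$ contains the image of $H_2(E)$ for every axial four-group $E$. If $E=\langle t,s\rangle$ with $t$ thin, then $s=bs_2$ with $b\in A_t$, and $t\wedge s=t\wedge b+t\wedge s_2\in I$. Otherwise $E$ lies in a vertex group $\mathbb S_4$, whose other four-groups contain thin involutions. All four-groups of $\mathbb S_4$ give the non-zero class of $H_2(\mathbb S_4)\cong\Z_2$, because their preimages in the binary octahedral group are non-abelian.

\textit{Step 5: the 2-primary part of $\beta_G(N)$ lies in $I$.} Let $S$ be a Sylow 2-subgroup. By (ii) it is enough to show that $\beta_S(N)$ maps into $I$. If $S$ is cyclic, generalized quaternion or semidihedral, then $H_2(S)=0$. If $Z=1$, then (A) applied to a central involution of $S$ shows that $S$ is cyclic or dihedral. In the dihedral case $H_2(S)$ is generated by the class of a four-group.

In all other cases we let $S$ act on $S^3$ as in Lemma~\ref{lem:linear}, with the same rotation angles as in $N$. Let $N_1\subset N$ and $N_2\subset S^3$ be regular neighbourhoods of the singular sets of $S$. By (ii), $\beta_S(N_1)=\beta_S(N)$ and $\beta_S(N_2)=0$. We compare these two manifolds.

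If $C_S(t)\leq A_t$, the axis of $t$ is a component of the singular set in both. In both, its orbit contributes the image of a generator of the cyclic 2-group $H_2(C_S(t))$. The difference of these contributions comes from $2H_2(C_S(t))$, so it maps into $I$.

The other components consist of balls around the fixed points of the axial four-groups $E\leq S$, with their poles joined by handles. In both manifolds $E$ fixes exactly two points. Their stabilizer $\Delta$ is the dihedral group generated by the $R_t\cap S$ with $1\neq t\in E$. So there are $2/|N_S(\Delta):\Delta|$ orbits of balls with stabilizer conjugate to $\Delta$. The rotation angles agree, hence the two unions of balls are equivariantly diffeomorphic. Composing with the antipodal map of $B^3$ where necessary, we can make this diffeomorphism orientation-preserving.

For $t\in E$, the quotient of the axis of $t$ by $C_S(t)$ is a single edge. So exactly two orbits of poles belong to the $S$-conjugacy class of $t$, and these are joined to each other in both manifolds. By (i), the contributions of these components differ by a sum of classes $\pm r\wedge c$, where $r$ generates $R_t\cap S$ and $c\in C_S(r)$. If $c\in A_t$, such a class comes from $H_2(T_t)$. Otherwise $c$ inverts $r$, so $r=t$ and $\langle t,c\rangle$ is an axial four-group. In both cases the class maps into $I$.
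\end{proof}

\section{Equivariant surgery}\label{sect:surgery}

Until the proof of Theorem~\ref{th:two} at the end of this section, $G$ and the prime $p$ are arbitrary.

\begin{definition}
An action of $G$ on a closed connected 3-manifold $M$ is \textit{$p$-spherical} if, for each maximal elementary abelian $p$-subgroup $W\neq1$, there are an embedding $W\leq\mathrm{SO}(4)$ and a $W$-map $f\colon M\to S^3$ of degree prime to $p$ which restricts to a homeomorphism between the singular sets of $W$.
\end{definition}

\begin{Lemma}\label{lem:spherical}
\begin{enumerate}
\item Such a map $f$ exists whenever the singular set of $W$ in $M$ is non-empty and equivariantly homeomorphic to its singular set in $S^3$.
\item Suppose that a Sylow $p$-subgroup $S$ is cyclic or generalized quaternion, and that each element normalizing a subgroup of order $p$ centralizes or inverts it. Then $G$ has a free $p$-spherical action.
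\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose corresponding points $x\in M$ and $y\in S^3$ with stabilizer $X$ of order $p$. Near the orbit of $x$ we extend the given homeomorphism equivariantly by a map of the form $(\tau,\zeta)\mapsto(\tau,\zeta^j)$ on $\mathbb R\times\mathbb C$, with $j$ prime to $p$. The remaining cells are permuted freely and $S^3$ is 2-connected, so the map extends equivariantly to $M$. After a perturbation on the free part, $f^{-1}(y)$ consists of $x$ and of free $X$-orbits of regular points. Hence $\deg f\equiv\pm j\pmod p$.

(2) Let $S$ act on $S^3$ as a group of unit quaternions and consider $G\times_SS^3$. If $W\leq S$ has order $p$, it preserves $|N_G(W):S|$ components and permutes the others freely. Inversion of $W$ is realized by conjugation with a quaternion. So each invariant component has a $W$-map of degree one to $S^3$. Using constant maps on the other components, we get a map of degree prime to $p$. Equivariant connected sums make the manifold connected without changing the degree.
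\end{proof}

Let $\OO$ be the ring of $p$-adic integers. Modules are finitely generated, and $Y^*$ is the dual of $Y$. On a group ring, $*$ denotes the linear extension of $g\mapsto g^{-1}$. Let $\mathbb K$ be $k$ or an algebraic closure of $\Q_p$, and let $H$ be a finite group. We call a $\mathbb KH$-module $U$ \textit{strongly alternating} if it has a non-degenerate invariant bilinear form $b$ such that
$$b(xv,v)=0\quad\text{for all } v\in U \text{ and all } x=x^*\in\mathbb KH.$$
In characteristic different from two this just says that $b$ is alternating.

\begin{Lemma}\label{lem:forms}
Let $Y$ be a projective $\OO H$-module.
\begin{enumerate}
\item If $h\colon Y^*\to Y$ is a homomorphism with $h=h^*$ and $U$ is strongly alternating, then $\dim\Hom_H(Y,U)\equiv\dim\Hom_H(\coker h,U)\pmod 2$.
\item Suppose that $Y\cong Y^*$ and that $\dim\Hom_H(Y,U)$ is even for each strongly alternating simple $kH$-module $U$. Then there is a symmetric isomorphism $Y\to Y^*$.
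\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We must show that the map $\Hom_H(Y,U)\to\Hom_H(Y^*,U)$ has even rank. Extending $h$ by zero, we may assume that $Y$ is free. The map is then given by a matrix $(h_{ij})$, with $h_{ji}=h_{ij}^*$, acting on $U^n$. The form $\sum b(h_{ij}v_j,v'_i)$ on $U^n$ is alternating, so its rank is even.

(2) A sum $Y'\oplus Y'^*$ has a symmetric isomorphism to its dual. So it suffices to treat a self-dual indecomposable summand $\OO H\epsilon$ of odd multiplicity in $Y$, where $\epsilon$ is a primitive idempotent. Its dual is $\OO H\epsilon^*$. For $x=x^*$, right multiplication by $\epsilon x\epsilon^*$ is a symmetric map $\OO H\epsilon\to\OO H\epsilon^*$. It is an isomorphism unless $\epsilon x\epsilon^*$ lies in the Jacobson radical.

Suppose that all these elements lie in the radical. Let $U$ be a simple $kH$-module with $\epsilon U\neq0$. Then $\epsilon^*U\neq0$ by self-duality, and $\epsilon x\epsilon^*U=0$ for all $x=x^*\in kH$. If $U\not\cong U^*$, we could choose $y\in kH$ with $yU^*=0$ and $\epsilon y\epsilon^*U\neq0$, and $x=y+y^*$ would give a contradiction. So $U$ has a non-degenerate invariant form $b$.

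For $0\neq v\in\epsilon^*U$, for $y\in kH$ and for $x=x^*$, we have $b(xyv,yv)=b(y^*xyv,v)=0$. Thus $U$ is strongly alternating. Since finite division rings are commutative, $\dim\Hom_H(Y,U)$ is the multiplicity of $\OO H\epsilon$ in $Y$. This is odd, a contradiction.
\end{proof}

A group is \textit{2-hyperelementary} if it has the form $C\rtimes P$, with $C$ cyclic of odd order and $P$ a 2-group.

\begin{Proposition}\label{prop:surgery}
Let $G$ have a $p$-spherical action on $M$. If $p=2$, assume that at most one involution acts freely, and that $\dim\Hom_H(H_1(M;k),U)$ is even for every 2-hyperelementary $H\leq G$ and every strongly alternating simple $kH$-module $U$. Then equivariant surgery on a link disjoint from the singular set turns $M$ into a $\Z_p$-homology 3-sphere.
\end{Proposition}

\begin{proof}
By general position there is a non-empty, $G$-invariant, oriented and framed link $L$ whose components are permuted freely and generate $H_1(M;\Z)$. Let $X$ be its exterior. Homology has coefficients in $\OO$ unless stated otherwise. Put $F=H_1(L)$, a free $\OO G$-module, and $\Lambda=H_2(M,L)\cong H^1(X)$.

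\textit{Step 1: $\Lambda\cong F$.} The group $H_1(M,L;\Z)\cong\widetilde H_0(L;\Z)$ is torsion-free. Hence so is $H_1(X)$, by duality, and $\Lambda/p\Lambda=H_2(M,L;\Z_p)$.

Let $W$ and $f$ be as in the definition of a $p$-spherical action. Attach a disc to $M$ along each component of $L$, and extend $f$ equivariantly over the discs. With coefficients in $\Z_p$, the algebraic mapping cone of the extended map has a single non-zero homology group, namely $\Lambda/p\Lambda$. Since $f$ is a homeomorphism on the singular sets, this cone is quasi-isomorphic to a finite complex of free $\Z_pW$-modules. The ring $\Z_pW$ is self-injective, so $\Lambda/p\Lambda$ is projective over it.

By Chouinard's theorem \cite{Cho}, a $\Z_pG$-module which is projective over all elementary abelian $p$-subgroups is projective. Therefore $\Lambda$ is a projective $\OO G$-module. Every element of $G$ has Lefschetz number zero on $(M,L)$, since the fixed-point sets are closed manifolds of odd dimension. So $\Lambda$ has the character of $H_3(M,L)\oplus H_1(M,L)$, which is that of $F$. Projective $\OO G$-modules are determined by their characters \cite[16.1]{Ser}.

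\textit{Step 2: a symmetric presentation of $H_1(M)$.} The map $H_1(\partial X)\to H_1(X)$ is onto by the choice of $L$. Comparing ranks, we get an exact sequence
$$0\longrightarrow\Lambda\xrightarrow{(\lambda,\mu)}H_1(\partial X)=F\oplus F^*\longrightarrow H_1(X)\longrightarrow0,$$
where $F$ is spanned by the longitudes and $F^*$ by the meridians. It splits, because $H_1(X)\cong\Lambda^*$ is projective. The intersection form of $\partial X$ vanishes on $\Lambda$, so $\lambda^*\mu=\mu^*\lambda$. We have $H_1(M)=\coker\lambda$, and surgery on $L$ gives a manifold with first homology $\coker\mu$.

Call a map \textit{radical} if its image lies in the radical of its target. Decompose $\Lambda=\Lambda_0\oplus\Lambda_1$ and $F=F_0\oplus F_1$ so that $\lambda=\lambda_0\oplus\lambda_1$, with $\lambda_0$ radical and $\lambda_1$ an isomorphism. By Step 1 and the Krull--Schmidt theorem, $\Lambda_0\cong F_0$. Let $\mu_{ij}\colon\Lambda_j\to F_i^*$ be the blocks of $\mu$.

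The relation $\lambda_1^*\mu_{10}=\mu_{01}^*\lambda_0$ shows that $\mu_{10}$ is radical. As $(\lambda,\mu)$ is split injective, so is $\mu_{00}$. By ranks $\mu_{00}$ is an isomorphism. Thus $F_0$ is self-dual, and hence so is $F_1$. The maps
$$h=\lambda_0\mu_{00}^{-1}\colon F_0^*\to F_0\qquad\text{and}\qquad\mu_{11}\lambda_1^{-1}\colon F_1\to F_1^*$$
are symmetric, and $\coker h=H_1(M)$.

\textit{Step 3: there is a symmetric isomorphism $\phi\colon F_1\to F_1^*$.} Let $V$ be a strongly alternating $kG$-module. Its dimension is even, hence so is that of $\Hom_G(F,V)$. By Lemma~\ref{lem:forms}(2) it suffices to show that $\dim\Hom_G(F_0,V)$ is even.

Solomon's theorem \cite[Theorem 8.10]{Isa} says that an odd multiple of the trivial character of $G$ is an integer combination of the characters $\mathrm{Ind}_H^G1$, with $H$ 2-hyperelementary. We multiply this relation by the Brauer character of $V$. Since $\Hom_G(F_0,-)$ is exact, it is enough to prove that $\dim\Hom_H(F_0,V)$ is even for each such $H$.

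Let $U$ be a simple $kH$-submodule of $V$. If the form is non-zero on $U$, then $V=U\oplus U^\perp$ and both summands are strongly alternating. Otherwise $V/U^\perp\cong U^*$ and $U^\perp/U$ is strongly alternating. In the second case $U$ and $U^*$ contribute equally, because $F_0$ is projective and self-dual. By induction it is enough to show that $\dim\Hom_H(F_0,U)$ is even when $U$ is simple and strongly alternating.

For $p=2$ this follows from Lemma~\ref{lem:forms}(1) and the hypothesis. For $p$ odd the Sylow $p$-subgroup of $H$ is normal, so $U$ is a module for a quotient of order prime to $p$. It therefore lifts to an irreducible symplectic representation $\widetilde U$ in characteristic zero. By Lemma~\ref{lem:forms}(1),
$$\dim\Hom_H(F_0,U)=\dim\Hom_H(F_0,\widetilde U)\equiv\dim\Hom_H(H_1(M;\Q),\widetilde U)\pmod 2.$$
The last number is even, since an irreducible symplectic representation has even multiplicity in any representation defined over $\mathbb R$.

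\textit{Step 4: moving the link.} An equivariant homotopy from $L$ to another framed link of the same kind identifies the modules $\Lambda$ and $F$ of the two links. It leaves $\lambda$ unchanged. The coordinates of $\mu$ are intersection numbers of relative 2-cycles with the longitudes, so $\mu$ is replaced by $\mu+B\lambda$. Here $B\colon F\to F^*$ is a $G$-invariant symmetric matrix indexed by the components of $L$. For $\alpha\neq\alpha'$, the entry $B_{\alpha\alpha'}$ is the intersection number of the traces of $\alpha$ and $\alpha'$ in $M\times[0,1]$.

We can choose the diagonal entries freely by changing the framings. An orbit of crossing changes between $\alpha$ and $\alpha'$, in the free part of $M$, alters only the entries in the orbit of $\{\alpha,\alpha'\}$. It alters them by $\pm1$, unless $\alpha'=t\alpha$ for an involution $t$, in which case it alters them by $\pm2$. So for $p$ odd every invariant symmetric matrix is realized modulo $p$.

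Let $p=2$ and let $t$ be an involution with fixed points. Push an arc of $\alpha$ across the fixed-point set of $t$, at a point with cyclic stabilizer $R$, keeping the arc neither parallel nor perpendicular to the axis. The traces of $\alpha$ and $t\alpha$ then meet once, transversely. The other entries affected belong to pairs $\{\alpha,r\alpha\}$ where $r\in R$ is not an involution, and these can be corrected as before. Thus we can prescribe all entries modulo two, except the $B_{\alpha,z\alpha}$ for a free involution $z$. Such a $z$ is central, so $z-1$ lies in the radical of $\OO G$. Moving these entries to the diagonal therefore changes $B$ by a radical map.

For every $p$ we can thus realize, up to a radical map, the matrix $B=0\oplus(\phi-\mu_{11}\lambda_1^{-1})$. Then, again up to a radical map,
$$\mu+B\lambda=\begin{pmatrix}\mu_{00}&\mu_{01}\\0&\phi\lambda_1\end{pmatrix}.$$
By Nakayama's lemma $\mu+B\lambda$ is onto. Surgery on the new link gives a $\Z_p$-homology 3-sphere.
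\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Necessity is Proposition~\ref{prop:necessity}. Assume (A)--(C). If there is no axial involution, Lemma~\ref{lem:spherical}(2) gives a free 2-spherical action, which trivially has the prescribed axes.

Otherwise take the action of Proposition~\ref{prop:axes}. By (A), a maximal elementary abelian 2-subgroup $W$ is $\langle t\rangle\times Z$ or $E\times Z$, with $t$ and $E$ axial. In the first case its singular set is one circle if $Z=1$, and two disjoint circles on each of which $z$ acts freely if $Z\neq1$. For $W=E$ it consists of three circles through the two fixed points of $E$. For $W=E\times\langle z\rangle$, each of the four axial four-groups fixes two points exchanged by $z$, and two points belonging to different four-groups are joined by exactly one edge. In each case this is the singular set of a group of diagonal matrices in $\mathrm{SO}(4)$. So the action is 2-spherical by Lemma~\ref{lem:spherical}(1).

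It remains to check the parity hypothesis of Proposition~\ref{prop:surgery}. Let $U$ be a strongly alternating simple module for a 2-hyperelementary subgroup $H=C\rtimes Q$. By Clifford theory $U$ is induced from a character $\chi$ of $C$, extended trivially to its stabilizer $Q_\chi$. Hence
$$\dim\Hom_H(H_1(M;k),U)=\dim\,(H_1(M;k)_\chi)_{Q_\chi}.$$
We have $\chi\neq1$ because $\dim U$ is even. The form $b$ pairs the lines $U_\chi$ and $U_{\chi^{-1}}$ non-degenerately, so $\chi^{-1}$ is in the orbit of $\chi$. An involution $t$ inverting $\chi$ would give $b(tv,v)\neq0$ for $0\neq v\in U_\chi$, so there is none. Lemma~\ref{lem:even}, applied to the stabilizer $P$ of $\{\chi,\chi^{-1}\}$ in $Q$, shows that the dimension above is even.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:free} and \ref{cor:nocentre}]
In Corollary~\ref{cor:free}, necessity follows from Proposition~\ref{prop:necessity}. For sufficiency choose $Z$ so that there is no axial involution. The action constructed above is then free.

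In Corollary~\ref{cor:nocentre} we have $Z=1$. Condition (A) says exactly that the Sylow 2-subgroups are cyclic or dihedral and that the centralizers have the stated form. Then (C) is automatic. Each $A_t$ has a cyclic Sylow 2-subgroup, so $A_t$ is cyclic whenever $R_t$ is a 2-group. Thus (B) implies the condition on commuting involutions. Conversely, if this condition holds, we satisfy (B) by taking $R_t=\langle t\rangle$ when $A_t$ is cyclic, and otherwise the product of $\langle t\rangle$ with a cyclic group of odd order such that $A_t/R_t$ is cyclic.
\end{proof}

\section{The case of odd primes}\label{sect:odd}

For $p$ odd Proposition~\ref{prop:surgery} has no parity hypothesis, and the classification takes the following form.

\begin{Theorem}\label{th:odd}
Let $p$ be an odd prime and $S$ a Sylow $p$-subgroup of $G$. Then $G$ acts on a $\Z_p$-homology 3-sphere if and only if one of the following holds:
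\begin{enumerate}
\item $S$ is cyclic, possibly trivial, and $|N_G(S):C_G(S)|\leq2$;
\item $S$ is abelian of rank two, $N_G(S)/C_G(S)$ has no element of order four, and $S$ has an $N_G(S)$-invariant pair $\{X_1,X_2\}$ of distinct subgroups of order $p$ such that each $N_G(X_i)$ is $A$ or $\Dih(A)$, with $A$ abelian of rank two.
\end{enumerate}
In the first case the action can be chosen free.
\end{Theorem}

\begin{proof}
Suppose that $G$ acts on a $\Z_p$-homology 3-sphere. Let $\eta\in H^4(G;\Z_p)$ be the transgression of the orientation class in the Borel fibration. By the Gysin sequence, $\eta$ is non-zero on a subgroup $X$ of order $p$ exactly when $X$ acts freely. The automorphism $x\mapsto x^a$ acts on $H^4(X;\Z_p)$ as multiplication by $a^2$. So if $X$ acts freely, $N_G(X)$ acts on it by $\pm1$. If $X$ has an axis the same is true by Remark~\ref{rem:smith}. This gives (1) when $S$ is cyclic.

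If $S$ is not cyclic it has a normal subgroup $W\cong\Z_p\times\Z_p$ \cite[Theorem 5.4.10]{Gor}. Exactly two subgroups $X_1,X_2$ of $W$ have axes. As $p$ is odd, $S$ normalizes both. By Remark~\ref{rem:smith}, $S$ is abelian of rank two and the normalizers have the required form, with $A=C_G(S)$. The group $N_G(S)$ permutes $X_1$ and $X_2$, and $|N_G(S)/A|\leq4$.

An element $u$ of order four in $N_G(S)/A$ would exchange $X_1$ and $X_2$, and $u^2$ would invert $W$. Modulo nilpotent classes, $\eta$ restricts to a $u$-invariant quadratic form $\theta$ on $W$ which vanishes exactly on $X_1\cup X_2$. In additive notation, for $0\neq x\in X_1$ we would get
$$0\neq\theta(x+ux)=\theta(ux-x)=-\theta(x+ux),$$
which is absurd. So (2) holds.

Conversely, in case (1) we apply Lemma~\ref{lem:spherical}(2) and Proposition~\ref{prop:surgery}.

Assume (2). Then $A=C_G(S)$, and $H=N_G(X_1)=N_G(X_2)$ has index at most two in $N_G(S)$. By Burnside's fusion theorem, subgroups of $S$ which are conjugate in $G$ are conjugate in $N_G(S)$. By Lemma~\ref{lem:spherical}(1) and Proposition~\ref{prop:surgery}, it is therefore enough to find a closed connected $G$-manifold on which each conjugate of $X_1$ or $X_2$ fixes a single circle and all other subgroups of order $p$ act freely.

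Choose two complex characters of $A$, trivial on $X_1$ and on $X_2$ respectively, whose sum is faithful. They define an action of $H$ on $S^3\subset\mathbb C^2$; if $H\neq A$, a chosen element outside $A$ acts by complex conjugation. If $H=N_G(S)$, we take $G\times_HS^3$ and make it connected by equivariant connected sums.

Otherwise $X_1$ and $X_2$ are exchanged by an element inducing an involution on $S$. This involution has eigenvalues $1$ and $-1$ on $X_1X_2$, so it acts as $-1$ on the cyclic group $H_2(S)=\bigwedge^2S$. Hence $H_2(G;\Z)$ has no $p$-torsion. Let $T\subset S^3$ be an invariant solid torus around the axis of $X_1$, and put $N=G\times_HT$. If $H=A$, this manifold has no poles.

If $H=\Dih(A)$, write $A=S\times A'$, let $H'=\Dih(A')\leq H$, and add $G\times_{H'}T$ to $N$. The map $\partial T/H'\to\partial T/H$ is an orbifold covering of odd degree between spheres with four cone points of order two. So it induces a bijection of the cone points, and we can join the corresponding poles. All the stabilizers added in this way have order prime to $p$. In both cases Lemma~\ref{lem:closing} gives the required closed manifold.
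\end{proof}

\begin{thebibliography}{BFMPZ18}

\bibitem[AM04]{AM} A.~Adem and R.~J. Milgram. \emph{Cohomology of finite groups}. Second edition, Springer, 2004.

\bibitem[BP19]{BP} A.~Bartel and A.~Page. Group representations in the homology of 3-manifolds. \emph{Comment. Math. Helv.}, 94, 2019.

\bibitem[BFMPZ18]{BFMPZ} M.~Boileau, C.~Franchi, M.~Mecchia, L.~Paoluzzi, and B.~Zimmermann. Finite group actions on 3-manifolds and cyclic branched covers of knots. \emph{J. Topol.}, 11, 2018.

\bibitem[Bor60]{Bor} A.~Borel. \emph{Seminar on transformation groups}. Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem[Cho76]{Cho} L.~G. Chouinard. Projectivity and relative projectivity over group rings. \emph{J. Pure Appl. Algebra}, 7, 1976.

\bibitem[CL00]{CL} D.~Cooper and D.~D. Long. Free actions of finite groups on rational homology 3-spheres. \emph{Topology Appl.}, 101, 2000.

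\bibitem[Dav83]{Dav} J.~F. Davis. The surgery semicharacteristic. \emph{Proc. London Math. Soc. (3)}, 47, 1983.

\bibitem[Dre75]{Dre} A.~Dress. Induction and structure theorems for orthogonal representations of finite groups. \emph{Ann. of Math. (2)}, 102, 1975.

\bibitem[Gor68]{Gor} D.~Gorenstein. \emph{Finite groups}. Harper and Row, 1968.

\bibitem[GW93]{GW} R.~Gow and W.~Willems. Quadratic geometries, projective modules, and idempotents. \emph{J. Algebra}, 160, 1993.

\bibitem[Isa76]{Isa} I.~M. Isaacs. \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem[Lee73]{Lee} R.~Lee. Semicharacteristic classes. \emph{Topology}, 12, 1973.

\bibitem[Mad83]{Mad} I.~Madsen. Reidemeister torsion, surgery invariants and spherical space forms. \emph{Proc. London Math. Soc. (3)}, 46, 1983.

\bibitem[Mec18]{Mec} M.~Mecchia. Finite groups acting on hyperelliptic 3-manifolds. arXiv preprint, May 2018.

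\bibitem[MZ04]{MZ04} M.~Mecchia and B.~Zimmermann. On finite groups acting on $\Z_2$-homology 3-spheres. \emph{Math. Z.}, 248, 2004.

\bibitem[MZ06]{MZ06} M.~Mecchia and B.~Zimmermann. On finite simple groups acting on integer and mod 2 homology 3-spheres. \emph{J. Algebra}, 298, 2006.

\bibitem[Mil57]{Mil} J.~Milnor. Groups which act on $S^n$ without fixed points. \emph{Amer. J. Math.}, 79, 1957.

\bibitem[Mor89]{Mor} M.~Morimoto. Bak groups and equivariant surgery. \emph{$K$-Theory}, 2, 1989.

\bibitem[Par80]{Par} W.~Pardon. Mod 2 semi-characteristics and the converse to a theorem of Milnor. \emph{Math. Z.}, 171, 1980.

\bibitem[SW24]{SW} W.~Sawin and M.~M. Wood. Finite quotients of 3-manifold groups. \emph{Invent. Math.}, 237, 2024.

\bibitem[Ser77]{Ser} J.-P. Serre. \emph{Linear representations of finite groups}. Springer, 1977.

\bibitem[Zim04]{Z04} B.~Zimmermann. On the classification of finite groups acting on homology 3-spheres. \emph{Pacific J. Math.}, 217, 2004.

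\bibitem[Zim14]{Z14} B.~Zimmermann. On finite simple groups acting on homology spheres with small fixed point sets. arXiv:1405.7220, 2014.

\end{thebibliography}

\end{document}
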